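# A short proof of the optimal Orlicz estimates for regeneration blocks of Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adamczak and Bednorz found the optimal Orlicz condition on a function $f$ for its sum over a regeneration block of a Harris ergodic chain to lie in a given Orlicz space. We prove their theorem, both the estimates and their optimality, by one elementary argument covering both initial distributions. Optimality is obtained by choosing maximizers from finite sets and mixing the choices at random. This replaces the Legendre calculus, the Orlicz duality and the multiplier theorem of the original proof. It also removes the extra convexity hypotheses from the strong optimality theorems, which answers a question of Adamczak and Bednorz.

## 1. The theorem

### Setting

Let $(X_n)$ be a Harris ergodic chain on a Polish space, so that $P^n(x,\cdot)\to\pi$ in total variation for every $x$. Fix a set $C$ with $\pi(C)>0$, an integer $m\ge1$, a number $\delta>0$ and a probability measure $\nu$ such that
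$$P^m(x,\cdot)\ge\delta\nu\qquad(x\in C).$$

The splitting construction [4, 5] adjoins variables $Y_0,Y_1,\ldots\in\{0,1\}$, where $Y_i=1$ signals a regeneration at time $m(i+1)$. For measurable $f$, put
$$\tau=\min\{i\ge0:Y_i=1\},\qquad T=\tau+1,\qquad S(f)=\sum_{j=0}^{mT-1}f(X_j),\qquad \mu=\frac1{\delta\pi(C)}.$$
Let $\theta$ shift $X$ by $m$ steps and $Y$ by one step. We use only these standard properties of the construction under $\mathbb P_\pi$:

- The path is $\theta$-stationary, and $T<\infty$ almost surely.
- Each event $\{Y_i=1\}$ has probability $1/\mu$. Given this event, the path shifted by $\theta^{i+1}$ has law $\mathbb P_\nu$.

A *Young function* is a strictly increasing convex function $F:[0,\infty)\to[0,\infty)$ with $F(0)=0$. Convexity gives
$$F(sx)\ge sF(x)\qquad(s\ge1).\tag{1}$$
Write $\|Z\|_F=\inf\{b>0:\mathbb EF(|Z|/b)\le1\}$. An additional subscript indicates the initial law of the chain, or the measure on the state space. Write $F\preceq G$ if $F(x)\le C_1G(C_2x)$ for some constants $C_1,C_2>0$ and all large $x$.

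Throughout, $\varphi$ and $\psi$ are Young functions, and $\psi(y)/y\to0$ as $y\to0$. To treat both initial laws together, let $k\in\{0,1\}$ and set
$$\lambda_0=\nu,\qquad\lambda_1=\pi,\qquad \rho_k(x)=\sup_{y>0}\frac{y^k\varphi(xy)-\psi(y)}{y}.$$
Each $\rho_k:[0,\infty)\to[0,\infty]$ is convex, nondecreasing and zero at $0$. In the notation of [1], $\rho_0=\rho_{\varphi,\psi}$ and $\rho_1=\zeta_{\varphi,\psi}$.

**Theorem.**

**(a) Estimates.** If $a=\|T\|_{\nu,\psi}<\infty$, then
$$\|S(f)\|_{\nu,\varphi}\le ma\Big(1+\frac\mu a\Big)\|f\|_{\pi,\rho_0},\qquad \|S(f)\|_{\pi,\varphi}\le ma\Big(1+\frac a\mu\Big)\|f\|_{\pi,\rho_1}.$$
If $\psi(1)\ge1$, the first bound is at most $2ma\|f\|_{\pi,\rho_0}$.

**(b) Strong optimality.** Let $k\in\{0,1\}$, and let $Z$ be any real random variable with $\|Z\|_{\rho_k}=\infty$. There are a Harris ergodic chain with $m=\delta=1$ and a function $f$ such that $f$ has the law of $Z$ under $\pi$, and
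$$\|T\|_{\nu,\psi}<\infty,\qquad\|S(f)\|_{\lambda_k,\varphi}=\infty.$$

**(c) Weak optimality.** Let $k\in\{0,1\}$, and let $\sigma$ be a Young function. Suppose that $\|S(f)\|_{\lambda_k,\varphi}<\infty$ for all chains and functions with $\|T\|_{\nu,\psi}<\infty$ and $\|f\|_{\pi,\sigma}<\infty$. Then $\rho_k\preceq\sigma$.

### Previous results

We use the numbering of the arXiv version of Adamczak and Bednorz [1]. Part (a) is their Theorems 2 and 9, the former in the version with constant $2$. Part (c) is their Propositions 3 and 10.

They proved (b) under additional hypotheses:

- For $k=0$ (Theorem 4), $\varphi^{-1}\circ\psi$ must be equivalent to a Young function.
- For $k=1$ (Theorem 11), $y\mapsto\varphi^{-1}(\psi(y)/y)$ must be equivalent to a Young function.

Here equivalence means $\preceq$ in both directions. In Remark 2 after Theorem 4, they leave open whether the first hypothesis is needed.

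Their four optimality statements have four separate proofs. Theorem 4 uses an identification of $\rho_0$ through iterated Legendre transforms, Orlicz duality, and a convexity criterion of Montgomery-Smith. Theorem 11 uses a different Legendre identification and the multiplier theorem of Maligranda and Nakai [3]. Each also has a separate degenerate case.

I know of no later simplification. The closest later result is by Leśnik and Tomaszewski [2], who describe the pointwise multipliers between any two Orlicz function spaces. Their theorem could replace [3] when $k=1$ and $\psi(y)/y$ is equivalent to a Young function. That route still rests on a multiplier theorem, and it does not directly cover $k=0$.

### What is new

1. **One elementary lemma gives all four optimality statements.** It uses only monotone convergence and (1). None of the Orlicz space theory listed above is needed, and there are no degenerate cases.
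2. **Part (b) has no additional hypothesis.** Section 5 gives a pair $\varphi,\psi$ for which both old hypotheses fail.
3. **One pathwise inequality gives both estimates.** The original proof of the $\nu$-estimate was already short, and ours has the same ingredients. The gain in (a) is that the separate, longer computation for $\pi$ disappears.

Several ideas are borrowed. Our chain is the tower of [1, §3.1], with levels counted downwards. Weights like ours appear in the proof of [1, Proposition 3]. Maximizing a truncated conjugate is a device used in [2]. The new step is to mix the maximizers using an index *independent of $Z$*. This preserves the prescribed law of $Z$ and leaves the weights entirely free.

Sections 2 and 3 contain the whole proof. Beyond the splitting construction, the only result quoted is the discrete renewal theorem, used to check that the example is ergodic.

## 2. The estimates

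As in [1], we start from the classical occupation formula of Pitman [6]. For a nonnegative functional $G$ of the path,
$$\mathbb E_\nu\sum_{i<T}G\circ\theta^i=\mu\,\mathbb E_\pi G.\tag{2}$$
For completeness, here is its proof. For bounded $G$, decompose according to the last $1$ among $Y_0,\dots,Y_{n-1}$:
$$\mathbb E_\pi G=\mathbb E_\pi[G\circ\theta^n]=\frac1\mu\sum_{i<n}\mathbb E_\nu[G\circ\theta^i;\,T>i]+\mathbb E_\pi[G\circ\theta^n;\,T>n].$$
Let $n\to\infty$, then remove boundedness by monotone convergence.

Taking $G=1$, and then $G=\sum_{j<m}g(X_j)$ with $g\ge0$, gives
$$\mathbb E_\nu T=\mu,\qquad\mathbb E_\nu S(g)=m\mu\,\pi(g).\tag{3}$$

**Proof of (a).** Write $\sigma=\rho_k$. By definition,
$$y^k\varphi(xy)\le\psi(y)+y\,\sigma(x)\qquad(x\ge0,\ y>0).\tag{4}$$
Take any $b>0$ with $\pi(\sigma(|f|/b))\le1$, and put $W=S(|f|)/(mab)$. Apply (4) with $y=T/a$ and with $x$ the average of the $mT$ numbers $|f(X_j)|/b$, $j<mT$. Since $xy=W$ and $\sigma$ is convex,
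$$(T/a)^k\varphi(W)\le\psi(T/a)+\frac1{ma}S\big(\sigma(|f|/b)\big).$$
By (3), the right side has $\mathbb P_\nu$-mean at most $1+\mu/a$.

For $k=0$ this says $\mathbb E_\nu\varphi(W)\le1+\mu/a$. For $k=1$, note that $W\circ\theta^i\le W$ when $i<T$, because the shift only deletes nonnegative terms. Hence (2) gives
$$\mathbb E_\pi\varphi(W)\le\frac1\mu\,\mathbb E_\nu[T\varphi(W)]\le\frac a\mu\Big(1+\frac\mu a\Big)=1+\frac a\mu .$$

By (1), a bound $\mathbb E\varphi(W)\le M$ with $M\ge1$ implies $\|W\|_\varphi\le M$. Taking the infimum over $b$ proves both estimates.

Finally, Jensen's inequality gives $\psi(\mu/a)\le\mathbb E_\nu\psi(T/a)\le1$. So $\mu\le a$ if $\psi(1)\ge1$. ∎

## 3. Optimality

Our chain will hold a value $Z$ for $H$ steps and then regenerate. The following lemma chooses $H$. Write $\mathbb N=\{1,2,\dots\}$.

**Lemma.** If $\|Z\|_{\rho_k}=\infty$, then on an enlarged probability space there is an $\mathbb N$-valued variable $H$ with $\mathbb P(H=1)>0$ such that
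$$\mathbb E\,\frac{\psi(H-1)}H\le1,\qquad \mathbb E\big[H^{k-1}\varphi(tH|Z|)\big]=\infty\quad\text{for every }t>0.$$

**Proof.** Define a gain and a cost by
$$g(x,n)=n^{k-1}\varphi(nx),\qquad c(n)=\psi(n-1)/n.$$
Let $y>0$ and $n=\lceil y\rceil$. Then $g(x,n)\ge y^{k-1}\varphi(xy)$ by (1), and $c(n)\le\psi(y)/y$. Therefore
$$\sup_{n\in\mathbb N}\big(g(x,n)-c(n)\big)\ge\rho_k(x).$$
The term $n=1$ is nonnegative, since $c(1)=0$.

Fix $j\ge2$. By hypothesis, $\mathbb E\rho_k(2^{-j}|Z|)>1$. By monotone convergence there is a finite $N_j$ such that
$$\mathbb E\max_{n\le N_j}\big(g(2^{-j}|Z|,n)-c(n)\big)>1.$$
Let $H_j$ be the least maximizing $n$. It is a bounded measurable function of $Z$, so $w_j:=1+\mathbb Ec(H_j)$ is finite, and
$$\mathbb E\,g(2^{-j}|Z|,H_j)\ge w_j.\tag{5}$$

Take $J$ independent of $Z$, with $\mathbb P(J=j)=2^{-j}/w_j$ for $j\ge2$. Put the remaining mass, which is at least $1/2$, at $j=1$. Set $H_1=1$ and $H=H_J$. Then $\mathbb P(H=1)\ge1/2$ and
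$$\mathbb Ec(H)=\sum_{j\ge2}\frac{2^{-j}}{w_j}\,\mathbb Ec(H_j)\le1.$$
For $t>0$, (1) and (5) give
$$\mathbb E\,g(t|Z|,H)\ge\sum_{j\ge2:\ 2^jt\ge1}\frac{2^{-j}}{w_j}\cdot2^jt\,w_j=\infty.\qquad∎$$

**Proof of (b).** Take $H$ from the lemma and put $\mu=1/\mathbb E(1/H)$. Define two probability measures on $\mathbb R\times\mathbb N$ by
$$\nu(B)=\mu\,\mathbb E\,\frac{\mathbf 1_B(Z,H)}H,\qquad \pi(B)=\mathbb E\,\frac1H\sum_{n=1}^H\mathbf 1_B(Z,n).$$

The chain moves from $(z,n)$ to $(z,n-1)$ when $n\ge2$. From $C=\mathbb R\times\{1\}$ it jumps to a fresh point with law $\nu$. Thus $m=\delta=1$, $Y_i=\mathbf 1_C(X_i)$ and $\pi(C)=1/\mu$. Let $f(z,n)=z$, which has the law of $Z$ under $\pi$. Starting from $(z,n)$, we have $T=n$ and $S(f)=nz$.

*Ergodicity.* Under $\mathbb P_\nu$ the path consists of i.i.d. blocks. Their lengths have mean $\mu$ and equal $1$ with positive probability. By the discrete renewal theorem [7], the probability $u_s$ that a block starts at time $s$ therefore tends to $1/\mu$. With $u_s=0$ for $s<0$, we have
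$$\mathbb P_\nu(X_s\in B)=\sum_{i\ge0}u_{s-i}\,\mathbb P_\nu(X_i\in B,\,T>i).$$
Replacing each $u_{s-i}$ by $1/\mu$ gives exactly $\pi(B)$. The error, uniformly in $B$, is at most $\sum_i|u_{s-i}-1/\mu|\,\mathbb P_\nu(T>i)$, which tends to $0$ by dominated convergence. From any state $(z,n)$ the chain has law $\nu$ after $n$ steps. So it is Harris ergodic with stationary law $\pi$.

*Integrability.* By the lemma,
$$\mathbb E_\nu\psi(T-1)=\mu\,\mathbb E\,\frac{\psi(H-1)}H<\infty,$$
so $\|T\|_{\nu,\psi}<\infty$. Now let $t>0$. If $k=0$, then
$$\mathbb E_\nu\varphi(t|S(f)|)=\mu\,\mathbb E\,\frac{\varphi(tH|Z|)}H=\infty.$$
If $k=1$, then, since at least half of the numbers $1,\dots,H$ are at least $H/2$,
$$\mathbb E_\pi\varphi(t|S(f)|)=\mathbb E\,\frac1H\sum_{n=1}^H\varphi(tn|Z|)\ge\frac12\,\mathbb E\varphi(tH|Z|/2)=\infty.\qquad∎$$

**Proof of (c).** Suppose $\rho_k\not\preceq\sigma$. Choose $x_1<x_2<\cdots$ with $\sigma(x_j)\ge1$ and $\rho_k(x_j/j)\ge2^j\sigma(x_j)$. Let $Z=x_j$ with probability $2^{-j}/\sigma(x_j)$, and let $Z=0$ otherwise.

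Then $\mathbb E\sigma(Z)=1$, whereas $\mathbb E\rho_k(Z/b)\ge\sum_{j\ge b}1=\infty$ for every $b>0$. Part (b), applied to $Z$, contradicts the hypothesis. ∎

This completes the proof of the theorem.

## 4. The best target space

Adamczak and Bednorz also determine the best $\varphi$ when $\psi$ and the integrability of $f$ are given [1, Corollaries 6 and 14, Propositions 7 and 15]. We derive these companion results directly. Legendre transforms, $F^*(z)=\sup_{x\ge0}(xz-F(x))$ with $F^*(\infty)=\infty$, appear here only because the statement contains them.

Let $\sigma$ be a Young function and put $\tilde\psi(y)=\psi(y)/y$, with $\tilde\psi(0)=0$.

- For $k=0$, assume $\psi(1)\ge1$, and set $\kappa_0=(\psi^*\circ\sigma^*)^*$.
- For $k=1$, assume $\tilde\psi$ is an increasing bijection of $[0,\infty)$, and define $\kappa_1$ by $\kappa_1^{-1}(s)=\sigma^{-1}(s)\,\tilde\psi^{-1}(s)$.

**Corollary.** Let $a=\|T\|_{\nu,\psi}<\infty$.

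1. We have $\|S(f)\|_{\nu,\kappa_0}\le2ma\|f\|_{\pi,\sigma}$.
2. If $\varphi\preceq\kappa_1$, then $\|S(f)\|_{\pi,\varphi}\le Kma(1+a/\mu)\|f\|_{\pi,\sigma}$, where $K$ depends only on $\varphi,\psi,\sigma$.
3. Under the hypothesis of (c), $\varphi\preceq\kappa_k$.

In [1], the constant in item 1 is $4$. The factor $m$ in item 2 is not displayed there, but it is necessary: an i.i.d. chain with $T=1$ and $f\equiv1$ has $S(f)=m$.

**Proof.** The proof of (a) works for any nonnegative, nondecreasing, convex pair $\varphi,\sigma$ that satisfies (4) and $\varphi(0)=0$.

*Item 1.* Young's inequality, applied twice, gives
$$xyz\le y\sigma(x)+y\sigma^*(z)\le y\sigma(x)+\psi(y)+\psi^*(\sigma^*(z)).$$
Hence (4) holds with $k=0$ for the pair $\kappa_0,\sigma$.

*Item 2.* By (1), there is $K$ with $\varphi(t/K)\le(\kappa_1(t)+1)/2$ for all $t\ge0$. The definition of $\kappa_1$ gives $\kappa_1(xy)\le\max(\sigma(x),\tilde\psi(y))$. Hence (4) holds with $k=1$ for the pair $\varphi(\cdot/K)$, $(\sigma+1)/2$. Replacing $\sigma$ by $(\sigma+1)/2$ does not change the condition on $b$.

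*Item 3.* By (c) and monotonicity, there is $K$ with $\rho_k(x/K)\le K(\sigma(x)+1)$ for all $x$. For $y\ge1$, set
$$s=\tilde\psi(y)\ge\psi(1)>0,\qquad x=\sigma^{-1}(s),\qquad t=xy.$$
As $y$ increases, $t$ runs through all large numbers. The definition of $\rho_k$ gives
$$y^{k-1}\varphi(t/K)\le K(s+1)+s\le K's$$
for a constant $K'$. If $k=1$, then $s=\kappa_1(t)$ and we are done.

If $k=0$, we have $\varphi(t/K)\le K'\psi(y)$, so it suffices to show $\psi(y)\le\kappa_0(2t)$. Every Young function satisfies $F^*(F(u)/u)\le F(u)$, because $vF(u)/u-F(v)$ is at most $F(u)$ for $v\le u$ and at most $0$ for $v\ge u$. With $z=s/x$, this gives $\psi^*(\sigma^*(z))\le\psi^*(s)\le\psi(y)$. Therefore
$$\kappa_0(2t)\ge2tz-\psi(y)=\psi(y).\qquad∎$$

## 5. A case outside the earlier hypotheses

Let $\varphi(x)=x^2$. Let $\psi(y)=y^4$ on $[0,1]$ and at the points $j!$, and let $\psi$ be linear between consecutive factorials. Then $\psi$ is a Young function with $\psi(y)\ge y^4$, so $\rho_0$ and $\rho_1$ are finite everywhere.

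Put $u=2\cdot j!$ and $v=(j+1)!$. The slope of $\psi$ on $[j!,v]$ is at least $v^3=\tilde\psi(v)$, so $\tilde\psi(v)\le2\tilde\psi(u)$. For each of the functions $F=\sqrt\psi$, $\sqrt{\tilde\psi}$ and $\tilde\psi$, it follows that
$$\frac{F(v)/v}{F(u)/u}\longrightarrow0\qquad(j\to\infty).$$

If $F$ were equivalent to a Young function, (1) would bound this ratio away from zero for large $u$ and $v/u$. Thus the hypotheses of Theorems 4 and 11 of [1] both fail, as does the hypothesis needed to apply [2] to $\tilde\psi$. Part (b) covers this pair for both initial laws.
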